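\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cone}{\mathcal{C}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unstable disks in sets with positive volume]
{Unstable disks in partially hyperbolic sets with positive volume: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{dominated splitting, non-uniform expansion, unstable disk, horseshoe}

\begin{abstract}
Alves and Pinheiro proved that a compact invariant set of a $C^{1+}$ diffeomorphism contains an unstable disk if it has a dominated splitting and attracts a positive volume of non-uniformly expanding orbits. We give a short, self-contained proof. Distortion is bounded without any estimate on the curvature of iterated disks, and the Borel--Cantelli lemma takes the place of the covering and density argument. The proof also locates the disk inside the $\omega$-limit set of a typical expanding orbit.
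\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a horseshoe can have positive volume depends on the smoothness of the map. Bowen built one for a $C^1$ diffeomorphism \cite{B1}, and showed that in class $C^2$ only attractors, among basic sets, attract a positive volume of points \cite[Theorem 4.11]{B2}. Alves and Pinheiro \cite{AP} found that this obstruction needs neither local maximality nor uniform hyperbolicity. When the derivative is H\"older continuous, a dominated splitting and a weak form of expansion along a positive volume of orbits already force the invariant set to contain a whole unstable disk.

Their proof iterates a disk that meets the expanding orbits in a set of positive measure. The H\"older curvature estimates of Alves, Bonatti and Viana \cite{ABV} give bounded distortion at hyperbolic times, which are supplied by Pliss' lemma \cite{P}. A Vitali type selection among pre-balls belonging to different times then produces large disks almost filled by the set. Their limit is identified with the help of Pesin's unstable manifold theorem.

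Density arguments also drive the related results known to us. For uniformly expanding or contracting bundles, Xia \cite{X} and Zhang \cite{Z} use a dynamical density basis on the invariant leaves. When the complementary bundle is uniformly contracting, Alves, Dias, Luzzatto and Pinheiro \cite[Section 3]{ADLP} find centre-unstable disks inside typical $\omega$-limit sets. A dynamical density argument appears again in the recent work of Cao and Mi \cite{CM} on attracting sets.

Here we prove the theorem of \cite{AP}, in its full generality, from two observations. The first is that distortion can be bounded without comparing tangent planes. If volume is measured modulo an invariant family of centre-stable spaces, then the factor by which the derivative multiplies it is the same on all transverse planes. Thus an invariant cone field is enough, and curvature never enters.

The second is that an orbit enters a given ball for the first time only once. Suppose that an orbit avoids the ball, while the disk it carries at a hyperbolic time $n$ reaches well inside. Then a definite proportion of that disk is making its first visit at about time $n$. Hence the measures of these events are summable in $n$. By the Borel--Cantelli lemma, the disks carried by a typical orbit can accumulate only on the closure of that orbit. No covering lemma or density theorem is needed.

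Several ingredients are borrowed. Hyperbolic times come from \cite{A,ABV}, and the plan of taking a limit of the disks seen at those times is that of \cite{ABV,AP}. Lemma~\ref{l.graph} is Hadamard's graph transform, as in \cite[Section 6.2]{KH}. The first observation adapts the folklore fact that the unstable Jacobian of a hyperbolic set is cohomologous to the Jacobian on $TM/E^s$. The second descends from the comparison between staying and escaping volume made by Bowen and Ruelle for basic sets \cite{B2,BR}. Summability and the Borel--Cantelli lemma are applied to hyperbolic pre-balls in \cite{ADLP} for another purpose, the construction of an inducing scheme. None of the results of these works is assumed below.

\section{Statement of results}

Throughout, $M$ is a compact Riemannian manifold and $f\colon M\to M$ is a $C^{1+}$ diffeomorphism, that is, $Df$ is $\alpha$-H\"older for some $0<\alpha\le1$. Riemannian volume is written $\leb$ on $M$ and $\leb_\Delta$ on a submanifold $\Delta$. A \emph{disk} is the image of a closed Euclidean ball under a $C^1$ embedding.

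\subsection{Sets with positive volume}
Consider a compact set $K$ with $f(K)\subset K$, and put
$$\Lambda=\bigcap_{n\ge0}f^n(K).$$
Note that $\omega(x)\subset\Lambda$ for all $x\in K$. Let $T_KM=E^{cu}\oplus E^{cs}$ be a continuous splitting with $d=\dim E^{cu}\ge1$. It is \emph{dominated over $\Lambda$} if both bundles are $Df$-invariant over $\Lambda$ and, for some $0<\lambda<1$,
$$
\|Df\mid E^{cs}_x\|\cdot\|Df^{-1}\mid E^{cu}_{f(x)}\|\le\lambda\qquad(x\in\Lambda).
$$
No invariance is required on $K\setminus\Lambda$. Fix $c>0$. The expansion hypothesis on a point $x\in K$ is
\begin{equation}\label{NUE}\tag{NUE}
\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\log\|Df^{-1}\mid E^{cu}_{f^j(x)}\|<-c .
\end{equation}
By a \emph{local unstable disk} we mean a $d$-dimensional disk $\gamma$, tangent to $E^{cu}$ at its points in $K$, such that $\diam f^{-n}(\gamma)\to0$ exponentially fast. For invariant $K$, \emph{local stable disks} are defined by reversing time.

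\begin{maintheorem}[{Alves and Pinheiro \cite[Theorem A]{AP}}]\label{t.A}
Let $f$ be a $C^{1+}$ diffeomorphism and $K$ a compact set with $f(K)\subset K$, carrying a continuous splitting dominated over $\Lambda$. If the points of $K$ that satisfy \eqref{NUE} have positive volume, then there is a local unstable disk inside $\Lambda$.
\end{maintheorem}

Uniform expansion implies \eqref{NUE} everywhere, for a suitable $c$. Applying the theorem to $f$ or to $f^{-1}$ therefore rules out partially hyperbolic horseshoes of positive volume.

\begin{maincorollary}
Let $\Lambda$ be a compact invariant set of positive volume with a dominated splitting into two nonzero bundles. It contains a local unstable disk if $E^{cu}$ is uniformly expanding, and a local stable disk if $E^{cs}$ is uniformly contracting.
\end{maincorollary}

\subsection{Sets with positive measure in a disk}
For $x\in K$ we write vectors of $T_xM$ as pairs $(u,w)\in E^{cu}_x\times E^{cs}_x$, and consider the cones
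$$\cone_a(x)=\{(u,w):\|w\|\le a\|u\|\}.$$
A $d$-dimensional disk $\Delta$ is \emph{admissible at} $x\in\Delta\cap K$ if $Df^n(T_x\Delta)\subset\cone_1(f^n(x))$ for all large $n$.

\begin{maintheorem}\label{t.C}
Let $f$ be a $C^{1+}$ diffeomorphism and $K$ a compact set with $f(K)\subset K$, carrying a continuous splitting dominated over $\Lambda$. Let $\Delta$ be a $d$-dimensional disk. For $\leb_\Delta$ almost every $x\in\Delta\cap K$ at which $\Delta$ is admissible and \eqref{NUE} holds, there is a local unstable disk inside $\omega(x)\subset\Lambda$.
\end{maintheorem}

The disks considered in \cite{AP} are tangent to a cone field of width less than one that is forward invariant over $K$, so they are admissible at all their points in $K$. Hence Theorem~\ref{t.C} includes \cite[Theorem 5.1]{AP}, the general form of the main theorem of that paper, and its special case \cite[Theorem C]{AP}, where $\Delta$ is itself an unstable disk. We do not revisit the applications to periodic points and spectral decomposition given there.

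\subsection{Overview}
Section~\ref{s.graphs} fixes the constants and recalls the graph transform. In Section~\ref{s.times} we obtain graphs of uniform size at hyperbolic times and bound their distortion. Section~\ref{s.disk} contains the summability lemma and the proofs of Theorems~\ref{t.A} and~\ref{t.C}.

\section{Graphs along the centre-unstable direction}\label{s.graphs}

On $T_KM$ we use, besides the Riemannian norm, the norm $|(u,w)|=\max\{\|u\|,\|w\|\}$. By compactness there is $L\ge1$ with $L^{-1}|v|\le\|v\|\le2|v|$. Choose $\eta>0$ small, and then $\theta$, so that
$$
\sigma:=1-2\eta\ge e^{-c/2}\qquad\text{and}\qquad \theta':=\frac{\lambda+2\eta}{\sigma}<\theta<1 .
$$
For $x\in K$ put
$$
f_x=\exp_{f(x)}^{-1}\circ f\circ\exp_x,\qquad m(x)=\|Df^{-1}\mid E^{cu}_{f(x)}\|^{-1},
$$
and let $A_x\colon E^{cu}_x\to E^{cu}_{f(x)}$ and $A'_x\colon E^{cs}_x\to E^{cs}_{f(x)}$ be the diagonal blocks of $Df(x)=Df_x(0)$. The inequalities
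\begin{equation}\label{e.blocks}
\begin{gathered}
\|A_x^{-1}\|^{-1}\ge(1-\eta)m(x),\qquad \|A'_x\|\le(\lambda+\eta)m(x),\\
|Df_x(z)-A_x\oplus A'_x|\le\eta\, m(x)
\end{gathered}
\end{equation}
hold with $0$ in place of $\eta$ when $x\in\Lambda$ and $z=0$. The compact sets $f^N(K)$ decrease to $\Lambda$. So, by continuity, there are $N$ and $\delta>0$ such that \eqref{e.blocks} holds for $x\in f^N(K)$ and $|z|\le\delta$. We write $K'=f^N(K)$. We take $\delta$ so small that $2\delta$ is below the injectivity radius and that, for these $x$ and $z$, both $D\exp_x(z)$ and its inverse have norm at most $2$.

From now on, \emph{uniform} bounds and the constants in $O(\cdot)$ depend only on the choices made so far. For instance, since $f$ is $C^{1+}$,
\begin{equation}\label{e.holder}
Df_x(z)=Df(x)+O(|z|^\alpha).
\end{equation}

By \eqref{e.blocks}, the image $(u',w')$ of a vector $(u,w)\in\cone_1(x)$ under $Df_x(z)$ satisfies $\|u'\|\ge\sigma m(x)\|u\|$ and $\|w'\|\le(\lambda+2\eta)m(x)\|u\|$. Thus
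\begin{equation}\label{e.cone}
Df_x(z)\,\cone_1(x)\subset\cone_{\theta'}(f(x))\qquad(x\in K',\ |z|\le\delta).
\end{equation}

\begin{definition}
Let $x\in K'$ and $0<r\le\delta$. A \emph{graph of radius $r$ at $x$} is a disk
$$\{\exp_x(u,g(u)):u\in E^{cu}_x,\ \|u\|\le r\},$$
where $g$ is a $C^1$ map into $E^{cs}_x$ with $g(0)=0$ and $\|Dg\|\le\theta$.
\end{definition}

Since $|(u,g(u))|=\|u\|$, such a graph lies within distance $2r$ of $x$, and its boundary is at distance at least $r/L$ from $x$. The derivative of the parametrization $u\mapsto\exp_x(u,g(u))$ multiplies lengths by factors between $1/(2L)$ and $4$.

\begin{lemma}\label{l.graph}
If $\Gamma$ is a graph of radius $r$ at $x$ and $r'=\sigma m(x)r\le\delta$, then $f(\Gamma)$ contains a graph of radius $r'$ at $f(x)$.
\end{lemma}

\begin{proof}
Write $f_x(u,g(u))=(h_1(u),h_2(u))$. Both components vanish at $0$, and $\|Dh_1-A_x\|\le\eta m(x)$ by \eqref{e.blocks}. Given $u'$ with $\|u'\|\le r'$, consider on the ball $\|u\|\le r$ the map
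$$u\mapsto A_x^{-1}\big(u'-(h_1(u)-A_xu)\big).$$
Its Lipschitz constant is at most $\eta/(1-\eta)<1$, and its values have norm at most $(\sigma+\eta)r/(1-\eta)=r$. So it has a unique fixed point, which is the unique solution of $h_1(u)=u'$. This solution is a $C^1$ function of $u'$ by the inverse function theorem. The map $h_2\circ h_1^{-1}$ defines the required graph, its derivative being bounded by $\theta$ because of \eqref{e.cone}.
\end{proof}

\section{Hyperbolic times and distortion without curvature}\label{s.times}

Let $\Delta$ be the interior of a $d$-dimensional disk. Let $H$ be the set of points $x\in\Delta\cap K'$ that satisfy \eqref{NUE} and at which $\Delta$ contains some graph. We write $x_j=f^j(x)$.

\begin{definition}
An integer $n\ge1$ is a \emph{good time} for $x\in H$ if $\Delta$ contains a graph of radius $\delta\sigma^n$ at $x$ and
\begin{equation}\label{e.hyp}
\prod_{i=j}^{n-1}\sigma^2m(x_i)\ge1\qquad\text{for all }0\le j<n.
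\end{equation}
\end{definition}

Condition \eqref{e.hyp} says that $n$ is a $\sigma^2$-hyperbolic time in the sense of \cite{ABV}.

\begin{lemma}\label{l.times}
Every $x\in H$ has infinitely many good times. If $n$ is one of them, there is a graph $\Gamma_n(x)\subset f^n(\Delta)$ of radius $\delta$ at $x_n$ such that, for $0\le k\le n$, the set $f^{-k}(\Gamma_n(x))$ lies in a graph of radius at most $\delta\sigma^k$ at $x_{n-k}$. In particular,
\begin{equation}\label{e.back}
\dist(f^{-k}(y),x_{n-k})\le2\delta\sigma^k\qquad(y\in\Gamma_n(x),\ 0\le k\le n).
\end{equation}
\end{lemma}

\begin{proof}
As $\sigma^2\ge e^{-c}$, condition \eqref{NUE} makes the sequence $\prod_{i<n}\sigma^2m(x_i)$ unbounded. It therefore exceeds all its earlier terms infinitely often. Each such $n$ satisfies \eqref{e.hyp}, and is a good time if it is large.

For a good time $n$ put $r_j=\delta\prod_{i=j}^{n-1}(\sigma m(x_i))^{-1}$. Then $r_n=\delta$, $r_{j+1}=\sigma m(x_j)r_j$ and $r_j\le\delta\sigma^{n-j}$. Start with a graph of radius $r_0$ at $x$ inside $\Delta$ and apply Lemma~\ref{l.graph} $n$ times.
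\end{proof}

\begin{lemma}[Bounded distortion]\label{l.dist}
There is a uniform $C>1$ such that, if $n$ is a good time for $x\in H$ and $y,y'\in f^{-n}(\Gamma_n(x))$, then
$$|\det (Df^n\mid T_y\Delta)|\le C\,|\det (Df^n\mid T_{y'}\Delta)|.$$
\end{lemma}

\begin{proof}
For $0\le j\le n$ let $S_j=Df^{j-n}(E^{cs}_{x_n})\subset T_{x_j}M$. The cones $\cone_1$ are forward invariant by \eqref{e.cone}, so $S_j\cap\cone_1(x_j)=\{0\}$. Hence the projection $\pi_j$ onto $E^{cu}_{x_j}$ along $S_j$ is well defined, and $\|\pi_j(u,w)-u\|\le\|w\|$. This gives
\begin{equation}\label{e.proj}
\|\pi_jv\|\le2|v|\ \text{ for all }v,\qquad \|\pi_jv\|\ge(1-\theta)|v|\ \text{ for }v\in\cone_\theta(x_j).
\end{equation}
Since $Df(x_j)S_j=S_{j+1}$, there are linear maps $Q_j\colon E^{cu}_{x_j}\to E^{cu}_{x_{j+1}}$ with
$$\pi_{j+1}Df(x_j)=Q_j\pi_j.$$
They depend only on $x$ and $n$.

Now take $y\in f^{-n}(\Gamma_n(x))$. Let $z_j=\exp_{x_j}^{-1}(f^j(y))$ and $T_j=Df_{x_j}(z_j)$, and let $P_j$ be the tangent space of $f^j(\Delta)$ at $f^j(y)$, read in the chart $\exp_{x_j}$. Then $T_jP_j=P_{j+1}$. By Lemma~\ref{l.times}, $P_j\subset\cone_\theta(x_j)$ and $|z_j|\le\delta\sigma^{n-j}$. Consider the two isomorphisms
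$$
\pi_{j+1}T_j\mid P_j\qquad\text{and}\qquad \pi_{j+1}Df(x_j)\mid P_j=Q_j\pi_j\mid P_j
$$
from $P_j$ to $E^{cu}_{x_{j+1}}$. They and their inverses are uniformly bounded, by \eqref{e.cone} and \eqref{e.proj}. By \eqref{e.holder} they differ by $O(\sigma^{\alpha(n-j)})$, and therefore so do their values of $\log|\det|$. With $b_j=\log|\det(\pi_j\mid P_j)|$, this reads
$$
b_{j+1}+\log|\det(T_j\mid P_j)|=\log|\det Q_j|+b_j+O(\sigma^{\alpha(n-j)}).
$$
Sum over $0\le j<n$. The $b_j$ telescope, and $b_0,b_n$ are uniformly bounded by \eqref{e.proj}. The charts at times $0$ and $n$ also contribute bounded terms. We obtain
$$
\log|\det (Df^n\mid T_y\Delta)|=\sum_{j=0}^{n-1}\log|\det Q_j|+O(1),
$$
and the sum on the right does not depend on $y$.
\end{proof}

\begin{remark}
This is the only use of H\"older continuity, and all it requires is that the modulus of continuity of $Df$ be summable along geometric sequences. So Theorems~\ref{t.A} and~\ref{t.C} hold whenever $Df$ is Dini continuous. Distortion bounds in that class are obtained in \cite{DGT} by controlling the tangent spaces of plaques.
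\end{remark}

\section{An unstable disk inside the limit set}\label{s.disk}

Both theorems reduce to the following statement, where $\Delta$ and $H$ are as in Section~\ref{s.times}.

\begin{theorem}\label{t.H}
For $\leb_\Delta$ almost every $x\in H$, the set $\omega(x)$ contains a local unstable disk.
\end{theorem}

To deduce Theorem~\ref{t.C}, discard the boundary of the given disk, which has measure zero. Suppose $\Delta$ is admissible at $x$. For large $k$ we have $x_k\in K'$ and, by \eqref{e.cone}, $Df^k(T_x\Delta)\subset\cone_{\theta'}(x_k)$. As $\theta'<\theta$, the disk $f^k(\Delta)$ contains a graph at $x_k$. Iteration preserves \eqref{NUE}, $\omega$-limit sets and null sets of disks. So it is enough to apply Theorem~\ref{t.H} to each of the countably many $f^k(\Delta)$.

To deduce Theorem~\ref{t.A}, note that the points of $K'=f^N(K)$ satisfying \eqref{NUE} form a Borel set of positive volume. Choose $p\in K'$ such that this set has positive volume in every neighbourhood of $p$. In the chart $\exp_p$, foliate a small neighbourhood by disks parallel to $E^{cu}_p$. By continuity these are tangent to $\cone_1$ at their points in $K'$, and so admissible there by \eqref{e.cone}. By Fubini's theorem, one of them meets our set in positive measure, and Theorem~\ref{t.C} applies.

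\smallskip

We turn to Theorem~\ref{t.H}. Denote open balls of $M$ by $B(q,r)$, and put $\rho=\delta/(2L)$. For a good time $n$ of $x$, let $\gamma_n(x)\subset\Gamma_n(x)$ be the concentric graph of radius $\rho/8$. Then
\begin{equation}\label{e.sizes}
\diam\gamma_n(x)\le\rho/2\qquad\text{and}\qquad\dist(x_n,\partial\Gamma_n(x))\ge2\rho .
\end{equation}
We read $\leb_\Delta$ as an outer measure, so that no question of measurability arises.

\begin{lemma}[Summability]\label{l.sum}
Fix $q\in M$ and $0<\varepsilon<\rho/2$. Let $X_n$ be the set of $x\in H$ such that the forward orbit of $x$ avoids $B(q,3\varepsilon)$, $n$ is a good time for $x$, and $\gamma_n(x)$ meets $B(q,\varepsilon)$. Then
$$\sum_{n\ge1}\leb_\Delta(X_n)<\infty.$$
\end{lemma}

\begin{proof}
Let $W$ be a connected component of $f^n(\Delta)\cap B(q,\rho)$ that contains $x_n$ for some $x\in X_n$. We claim that
$$\gamma_n(x)\subset W\subset\Gamma_n(x).$$
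Indeed, $\gamma_n(x)$ is connected and lies in $B(q,\rho)$ by \eqref{e.sizes}. Also by \eqref{e.sizes}, $B(q,\rho)$ misses $\partial\Gamma_n(x)$, so $\Gamma_n(x)\cap B(q,\rho)$ is both open and closed in the $d$-manifold $f^n(\Delta)\cap B(q,\rho)$.

Put $W'=W\cap B(q,2\varepsilon)$. Pick a point of $\gamma_n(x)\cap B(q,\varepsilon)$, and take the ball of radius $\varepsilon/4$ around its parameter in $E^{cu}_{x_n}$. The part of $\Gamma_n(x)$ over this ball is connected and lies in $B(q,2\varepsilon)$, hence in $W'$. So the $d$-volume of $W'$ is at least a uniform multiple of $\varepsilon^d$, while that of $W\subset\Gamma_n(x)$ is uniformly bounded. By Lemma~\ref{l.dist},
$$\leb_\Delta(f^{-n}(W))\le C_\varepsilon\leb_\Delta(f^{-n}(W')),$$
with $C_\varepsilon$ independent of $n$ and $W$. For fixed $n$, the sets $f^{-n}(W)$ are disjoint open subsets of $\Delta$ that cover $X_n$. Writing $Y_n$ for the union of the open sets $f^{-n}(W')$, we get
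$$\leb_\Delta(X_n)\le C_\varepsilon\leb_\Delta(Y_n).$$

Fix $\ell\ge1$ with $2\delta\sigma^\ell<\varepsilon$. Let $y\in Y_n$ and $1\le j\le n-\ell$. By \eqref{e.back}, $f^j(y)$ is within $\varepsilon$ of an orbit that avoids $B(q,3\varepsilon)$. Thus $f^j(y)\notin B(q,2\varepsilon)$, and so $y\notin Y_j$. No point can therefore belong to more than $\ell$ of the sets $Y_n$, and
\[
\sum_n\leb_\Delta(X_n)\le C_\varepsilon\sum_n\leb_\Delta(Y_n)\le C_\varepsilon\,\ell\,\leb_\Delta(\Delta)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.H}]
Let $q$ range over a countable dense subset of $M$, and $\varepsilon$ over the rationals in $(0,\rho/2)$. By Lemma~\ref{l.sum} and the Borel--Cantelli lemma, almost every $x\in H$ belongs, for each pair $(q,\varepsilon)$, to only finitely many $X_n$. Fix such an $x$.

Choose good times $n_i\to\infty$ such that $x_{n_i}$ converges to some $p\in\Lambda$. Identify the fibres of $E^{cu}$ and $E^{cs}$ near $p$ with those at $p$, by isometries that vary continuously. By the Arzel\`a--Ascoli theorem, we may assume that the maps $g_i$ defining $\gamma_{n_i}(x)$ converge uniformly to a Lipschitz map $g$. Let
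$$\gamma=\{\exp_p(u,g(u)):\|u\|\le\rho/8\}.$$
Passing to the limit in \eqref{e.back} gives $\diam f^{-k}(\gamma)\le4\delta\sigma^k$ for all $k\ge0$.

Suppose that some $y\in\gamma$ is outside the closure of the forward orbit of $x$. Then there is a pair $(q,\varepsilon)$ such that $y\in B(q,\varepsilon)$ and the orbit avoids $B(q,3\varepsilon)$. For this pair, $x\in X_{n_i}$ for all large $i$, contrary to the choice of $x$. So $\gamma$ lies in the closure of the orbit. Having no isolated points, it lies in $\omega(x)$, and in particular in $\Lambda$.

It remains to see that $\gamma$ is $C^1$ and tangent to $E^{cu}$. Let $y_i\in\gamma_{n_i}(x)$ converge to $y\in\gamma$, and let $P$ be any accumulation point of the tangent spaces $T_{y_i}\gamma_{n_i}(x)$. Passing to the limit in Lemma~\ref{l.times}, we see that $Df^{-k}(P)$, read in the exponential chart at $f^{-k}(p)$, lies in $\cone_\theta(f^{-k}(p))$. Now $\theta<1$, the splitting is uniformly continuous, and $\dist(f^{-k}(y),f^{-k}(p))\to0$. Hence $Df^{-k}(P)\subset\cone_1(f^{-k}(y))$ for all large $k$. Domination over $\Lambda$ gives $P\subset\cone_{\lambda^k}(y)$ for those $k$, so $P=E^{cu}_y$.

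Consequently, whenever $u_i\to u$, the derivatives $Dg_i(u_i)$ converge to a limit that depends only on $u$. On a compact ball, this implies that $Dg_i$ converges uniformly. Therefore $g$ is $C^1$ and $T_y\gamma=E^{cu}_y$ for all $y\in\gamma$. So $\gamma$ is a local unstable disk inside $\omega(x)$.
\end{proof}

\end{document}
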